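\documentclass{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\F{\mathbb F}\def\C{\mathbb C}\def\A{\mathbb A}
\def\O{\mathcal O}\def\cC{\mathcal C}\def\cT{\mathcal T}\def\cL{\mathcal L}\def\cS{\mathcal S}
\def\G{\Gamma}\def\GL{\mathrm{GL}}\def\PGL{\mathrm{PGL}}\def\Ind{\mathrm{Ind}}
\def\Sym{\mathrm{Sym}}\def\tr{\mathrm{tr}}\def\pr{\mathrm{pr}}
\def\Qlb{\overline{\Q}_\ell}\def\rb{\overline\rho}\def\Wb{\overline W}\def\e{\varepsilon}

\begin{document}

\title[Automorphy in a tower of noncongruence subgroups]
{On the automorphy of ${}_3F_2(1)$ motives and of a tower of Scholl representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hoffman, Long and Verrill proved the automorphy of the Scholl representation attached to the weight 3 cuspforms on a cubic cover of $X(\G_0(8)\cap\G_1(4))$. We treat the cyclic covers $\G_n$ of every degree with the same branch points, and a three-parameter family of motives that contains them.
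\begin{itemize}
\item[1.] The rank two motive of ${}_3F_2(a,b,c;1,1;1)$ is automorphic for all rational $a,b,c$ with $a,b,c,a+b+c\notin\Z$.
\item[2.] For every $n$, the $(2n-2)$-dimensional representation attached to $S_3(\G_n)$ is automorphic. It is built from Hilbert newforms of parallel weight 3.
\item[3.] For every prime $p\nmid 3n$, including the bad prime 2, the space $S_3(\G_n)$ has a basis satisfying 3-term congruences of Atkin and Swinnerton-Dyer type.
\end{itemize}
The proof uses a modularity lifting theorem that allows arbitrary ramification at $\ell$, weights of mixed parity, and $\ell=2$.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Let $\G\subset\mathrm{SL}_2(\Z)$ be a subgroup of finite index whose modular curve is defined over $\Q$. Scholl \cite{Sch} attached to $S_k(\G)$ a compatible family of representations of $G_\Q$, of dimension $2\dim S_k(\G)$. Their Frobenius polynomials govern the Atkin and Swinnerton-Dyer (ASD) congruences for the cuspforms. These representations should be automorphic. Their Hodge--Tate weights $0$ and $k-1$ are repeated, however, so the usual lifting theorems do not apply to them directly.

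\subsection{}
Let $\G_0=\G_0(8)\cap\G_1(4)$, with Hauptmodul $t=\eta(z)^8\eta(4z)^4/\eta(2z)^{12}$. Let $\G_n\subset\G_0$ be the subgroup of index $n$ with Hauptmodul $r$, where $2r^n=1+t$. Write $\rho_{n,\ell}$ for the semisimplified Scholl representation of $S_3(\G_n)$. Hoffman, Long and Verrill \cite{HLV} expressed $\rho_{3,\ell}$ through a newform of level 432, and deduced 3-term ASD congruences at every $p\ge5$.

Atkin, Li, Liu and Long \cite{ALLL} treated 4-dimensional Scholl representations with quaternion multiplication. Li, Liu and Long \cite{LLL} went on to representations that split into 2-dimensional pieces over a number field. For a tower of cyclic covers of $X(\G^1(5))$ they proved potential automorphy in every degree $n$, and automorphy when $n\le6$ or the pieces are potentially reducible. On the hypergeometric side, classical newforms have been found for lists of ${}_3F_2(1)$ data \cite{AGLT}. Hilbert modularity has been studied for ${}_2F_1$ motives, which lead to forms of weight two \cite{Da,GPR,X1,X2}.

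\subsection{}
Our first result covers the whole tower $\G_n$. Frobenius elements are geometric throughout, so no duals appear.

\begin{theorem}\label{T:tower}
For every $d\ge2$ there are a Hilbert newform $f_d$ of parallel weight $3$ over $\Q(\zeta_d)^+$ and a finite order character $\psi_d$ of $G_{\Q(\zeta_d)}$ such that, for all $n$ and $\ell$,
\[
\rho_{n,\ell}\cong\bigoplus_{d\mid n,\ d>1}\Ind_{G_{\Q(\zeta_d)}}^{G_\Q}\big(\rho_{f_d}|_{G_{\Q(\zeta_d)}}\otimes\psi_d\big).
\]
In particular $\rho_{n,\ell}$ is attached to an automorphic representation of $\GL_{2n-2}(\A_\Q)$.
\end{theorem}

This is one line in a three-dimensional family. Call $\alpha=(a,b,c)\in(\Q/\Z)^3$ \emph{admissible} if $a,b,c$ and $a+b+c$ are nonzero. Let $N\ge3$ satisfy $N\alpha=0$. In \S\ref{S:rep} we recall a 2-dimensional representation $W_\alpha$ of $G_{\Q(\zeta_N)}$. Its trace at a prime $\mathfrak p\nmid N\ell$ is the finite field analogue of ${}_3F_2(a,b,c;1,1;1)$:
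\begin{equation}\label{E:T}
T_\alpha(\mathfrak p)=\sum_{x,y,z\in\F_{\mathfrak p},\ xyz=1}A(1-x)B(1-y)C(1-z).
\end{equation}
Here $A,B,C$ are the $N$th power residue symbol raised to the powers $Na,Nb,Nc$.

\begin{theorem}\label{T:hyp}
For every admissible $\alpha$, the representation $W_\alpha$ is attached to an isobaric automorphic representation of $\GL_2(\A_{\Q(\zeta_N)})$.
\end{theorem}

Theorem \ref{T:tower} is the case $\alpha=(u,u+\frac12,\frac12)$. Other lines give other towers; see \S\ref{SS:other}.

\subsection{}
The congruences take the following form.

\begin{theorem}\label{T:asd}
Let $p\nmid 3n$ be a prime.

1. Let $p\ge5$. Then $S_3(\G_n)$ has a basis over a finite extension of $\Z_p$, independent modulo the maximal ideal, each of whose members $\sum a(m)q^m$ satisfies
\begin{equation}\label{E:asd}
a(mP)-A\,a(m)+BP^2a(m/P)\equiv0\pmod{(pm)^2}\qquad(m\ge1).
\end{equation}
Here $P$ is the norm of a prime $\mathfrak p\mid p$ of $\Q(\zeta_d)^+$ for some $d\mid n$, the number $B$ is a root of unity, and $A$ is an algebraic integer. If $\psi_d$ is unramified above $p$, then $A$ is a root of unity times the Hecke eigenvalue $c_{\mathfrak p}(f_d)$.

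2. Let $p=2$. Then the members of the basis \eqref{E:h} satisfy $a(2m)\equiv0\pmod{(2m)^2}$ in $\Z_2$.

3. Part 1 becomes false if $P$ is replaced by $p$, for instance when $(n,p)=(7,5)$.
\end{theorem}

For $n=3$ we have $P=p$. The newform of \cite{HLV} has $c_2=0$, so part 2 extends their congruences to $p=2$. At the one remaining prime, $p=3$, their forms are not integral.

\subsection{}
We move between parameters $\alpha$ by congruences, an idea due to Darmon \cite{Da} for ${}_2F_1$. The congruences are at primes $\ell\mid N$, where the base field is ramified and $W_\alpha$ is in general not potentially Barsotti--Tate.

Dieulefait \cite{Di1,Di2} recently proved a lifting theorem without local hypotheses for potentially modular representations. He compares the multiplicity formula of Gee and Kisin \cite{GK} over two fields, and we use the same comparison. His theorem needs $\ell\ge7$, a non-dihedral residual image and weights of constant parity. We need $\ell=2,3,5$, dihedral images and mixed parity. We obtain them by replacing his passage to $\GL_4$ with a congruence of Scholze \cite{Sz}. The residual images are controlled by a vanishing cycle computation, and the chain of congruences starts at an icosahedral representation modulo 2.

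The method needs pieces with distinct Hodge--Tate weights. It gives nothing for $S_k(\G_n)$ with $k>3$.

\subsection{}
The groups and forms are described in \S\ref{S:group}, and the $W_\alpha$ in \S\ref{S:rep}. Their reductions are studied in \S\ref{S:res}. The lifting theorem is in \S\ref{S:lift}. Theorems \ref{T:tower} and \ref{T:hyp} are proved in \S\ref{S:mod}, and Theorem \ref{T:asd} in \S\ref{S:asd}. The only numerical input, in \S\ref{S:tab}, can be checked by hand. We fix isomorphisms $\Qlb\cong\C$ and write $\e$ for the cyclotomic character.

\section{The groups and the spaces of cuspforms}\label{S:group}

\subsection{}
Put $\theta=\sum_{m\in\Z}q^{m^2}$, so that $t=\theta(-q)^2/\theta(q)^2$. The cusps of $\G_0$ are $t=1$ (at $i\infty$), $0$, $-1$ and $\infty$. The universal curve is the semistable family $y^2+4xy+4t^2y=x^3+t^2x^2$; see \cite[\S2]{HLV}. Set
\[
s=\frac{1+t}2,\qquad w=\frac{1-t}{8s}\in q+q^2\Z[[q]],\qquad r=s^{1/n}=(1+4w)^{-1/n}.
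\]
For $n\ge3$ the series $r$ has unbounded denominators, so $\G_n$ is noncongruence.

The weight 3 form $h_0=t(1-t)\theta^6/8$ has simple zeros at $t=0,1,\infty$ and no others. Hence
\begin{equation}\label{E:h}
h_j=r^jh_0=q-\frac{4j}nq^2+\cdots\qquad(0<j<n)
\end{equation}
is a basis of $S_3(\G_n)$. For $n=3$ it is the basis of \cite{HLV}.

\subsection{}
Decomposing under the covering group $\mu_n$ gives
\begin{equation}\label{E:dec}
\rho_{n,\ell}=\bigoplus_{d\mid n,\ d>1}\Ind_{G_{\Q(\zeta_d)}}^{G_\Q}\sigma_d,
\end{equation}
where $\sigma_d$ is the 2-dimensional eigenspace for a character of order $d$.

The universal curve is $Y^2=X(X^2+(4-2t^2)X+t^4)$ in other coordinates. It is 2-isogenous over $\Q(t)$ to $Y^2=X(X-1)(X-1+t^2)$. Let $\F$ be the residue field at a prime not dividing $2d\ell$. Let $\chi$ be its $d$th power residue symbol and $\phi$ its quadratic character. By the Lefschetz formula, the trace of Frobenius on $\sigma_d$ is
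\begin{equation}\label{E:tr}
-\chi(2)^{-1}\sum_{t\in\F}\chi(1+t)\,b(t),\qquad b(t)=-\sum_{X\in\F}\phi\big(X(X-1)(X-1+t^2)\big).
\end{equation}

\section{$\ell$-adic representations}\label{S:rep}

\subsection{}
Let $U$ be the affine surface $xyz=1$, $x,y,z\ne1$. Over $E=\Q(\zeta_N)$ it carries the product of Kummer sheaves $\cL_\alpha=\cL_a(1-x)\otimes\cL_b(1-y)\otimes\cL_c(1-z)$. Put
\[
W_\alpha=H^2_c(U_{\overline\Q},\cL_\alpha),
\]
and let $\Wb_\alpha$ be its semisimplified reduction. Automorphy always refers to the semisimplification.

\begin{prop}\label{P:basic}
Let $\alpha$ be admissible.

1. $W_\alpha$ has dimension $2$, is pure of weight $2$, and has the traces \eqref{E:T}.

2. The $W_\alpha$ form a weakly compatible system in the sense of \cite[\S5.1]{BLGGT}. At each embedding of $E$, the two Hodge--Tate weights differ by $1$ or $2$.

3. For each complex conjugation $\iota$ there is a perfect symmetric pairing on $W_\alpha$ with $\langle gx,\iota g\iota\, y\rangle=\e(g)^{-2}\langle x,y\rangle$ for $g\in G_E$.

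4. If $\alpha'$ is admissible, $N\alpha'=0$, and $\alpha-\alpha'$ has $\ell$-power order, then $\Wb_\alpha\cong\Wb_{\alpha'}$ modulo $\ell$.
\end{prop}

\begin{proof}
1. Take the closure of the torus $xyz=1$ in $(\mathbb P^1)^3$ and blow up $(1,1,1)$. This gives a smooth surface $X$ in which $U$ is the complement of ten lines with normal crossings. They are the lines $x=1$, $y=1$, $z=1$, the exceptional curve $D_0$, and a hexagon $H$. The exponents of $\cL_\alpha$ on the first four are $a,b,c,a+b+c$. On $H$ they are $-a,-b,-c$, each twice.

No exponent is zero, so $H_c^*(U,\cL_\alpha)=H^*(U,\cL_\alpha)$. This cohomology is therefore pure and concentrated in degree 2. Its dimension is the Euler characteristic of $U$, which is 2.

2. $W_\alpha$ is an eigenspace in the cohomology of the $\mu_N^3$-cover $\widetilde U\to U$ given by the $N$th roots of $1-x,1-y,1-z$. Being pure, it occurs in a smooth compactification of $\widetilde U$. This gives compatibility, and it remains to find the Hodge numbers.

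Take $a,b,c\in(0,1)$ and $i=\lfloor a+b+c\rfloor$. Let $\Delta$ be the sum of the ten lines, weighted by their exponents taken in $(0,1)$. Subtracting $a\,\mathrm{div}(1-x)+b\,\mathrm{div}(1-y)+c\,\mathrm{div}(1-z)$ shows that $\Delta\equiv H-iD_0$. Also $K_X=D_0-H$. The logarithmic Hodge spectral sequence degenerates, so one of $h^{2,0},h^{0,2}$ is
\[
\chi(X,\O(-\Delta))=1+\tfrac12\Delta\cdot(\Delta+K_X)=1+\tfrac12i(1-i).
\]
The other is found by replacing $\alpha$ by $-\alpha$, that is, $i$ by $2-i$. The Hodge numbers are thus $(1,0,1)$ if $i=1$, and $(1,1,0)$ or $(0,1,1)$ otherwise. The other embeddings correspond to the conjugates of $\alpha$.

3. The cover $\widetilde U$ is defined over $\Q$. The element $\iota$ exchanges $W_\alpha$ and $W_{-\alpha}$, and acts trivially on $H^4_c$. Take $\langle x,y\rangle=x\cup\iota y$.

4. The two sheaves have the same reduction, and each has cohomology only in degree 2.
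\end{proof}

\begin{prop}\label{P:link}
Let $u=1/2d$. Over $\Q(\zeta_{2d})$, the representation $\sigma_d$ is a finite order twist of $W_{(u,u+1/2,1/2)}$, up to semisimplification. Its Hodge--Tate weights differ by $2$ at every embedding.
\end{prop}

\begin{proof}
We have $A^2=\chi\ne1$. For $z\in\F^\times$ we claim that
\begin{equation}\label{E:dup}
\sum_{xyz=1}A(1-x)\,(A\phi)(1-y)=\sum_{t^2vz=1}\chi(1-t)\phi(1-v)+\phi(-z).
\end{equation}
Multiply by $\nu(z)^{-1}$ for a character $\nu$, and sum over $z$. With all characters vanishing at $0$, the claim becomes
\[
J(\nu,A)J(\nu,A\phi)=J(\nu^2,\chi)J(\nu,\phi)+\phi(-1)(|\F|-1)\delta_{\nu,\phi}.
\]
For $\nu^2\ne1,\chi^{-1}$ this follows from the Hasse--Davenport duplication formula. For $\nu=1$ both sides are $1$. For $\nu=\phi$ both are $\phi(-1)|\F|$. For $\nu^2=\chi^{-1}$ both are $-J(\nu,\phi)$.

Now $b(0)=1$. For $t\ne0$ the substitution $X=1-t^2v$ gives $b(t)=-\sum_{t^2vz=1}\phi(1-v)\phi(1-z)$. Multiply \eqref{E:dup} by $\phi(1-z)$ and sum over $z$. The result is
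\[
T_{(u,u+1/2,1/2)}=-\sum_{t\in\F}\chi(1-t)b(t).
\]
Since $b$ is even, this is $\chi(2)$ times \eqref{E:tr}. Finally, every conjugate of $(u,u+\frac12,\frac12)$ has $i=1$.
\end{proof}

\subsection{}\label{SS:system}
By a \emph{system} over a CM field $E$ we mean a weakly compatible system $W$ of rank two, with distinct Hodge--Tate weights and with pairings as in Proposition \ref{P:basic}(3).

Suppose some member of $W$ is reducible on an open subgroup. As the weights are distinct, it is then a sum of two characters or is induced from a quadratic extension. These characters are Hodge--Tate, so they come from Hecke characters, and $W$ is automorphic. In the remaining case we call $W$ \emph{strongly irreducible}. The same argument shows that if one member is irreducible, then all are.

Let $W$ be irreducible and $F=E^+$. Write $\langle x,y\rangle=x\wedge Jy$. Symmetry means that $\tr J=0$. Sending $\iota$ to $J$ extends the projective representation of $G_E$ to a totally odd homomorphism
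\[
W^{\pr}:G_F\to\PGL_2(\Qlb).
\]
If $\Wb$ is irreducible, then by Schur's lemma it determines the reduction $\Wb^{\pr}$.

\section{Residual representations}\label{S:res}

\subsection{}
The next result plays the part of the good dihedral primes of Khare and Wintenberger.

\begin{prop}\label{P:aux}
Let $m\ge3$ be odd. Let $p\equiv1\bmod N$ be an odd prime modulo which $1+4m$ is not a square. Put $\beta=p^{-k}(1,1,-m)$ with $k$ large. Then for every $\alpha$ with $N\alpha=0$, the triple $\alpha+\beta$ is admissible. For every $\ell\ne p$, the mod $\ell$ representation $\Wb_{\alpha+\beta}$ of $G_{\Q(\zeta_{Np^k})}$ is irreducible, with projective image of order greater than $120$.
\end{prop}

\begin{proof}
We have $m\not\equiv0,2\bmod p$, which gives admissibility. Put $f=(1-x)(1-y)(1-z)^{-m}$. Then $\cL_{\alpha+\beta}=\cL_\alpha\otimes f^*\cL$, where $\cL$ is a Kummer sheaf of order $p^k$ on $\mathbb G_m$.

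Work at a prime above $p$; its residue field is $\F_p$. The surface $X$ has good reduction there, and $\cL_\alpha$ is lisse on the integral model of $U$. The critical scheme of $f$ on $U$ is
\[
y=x,\qquad z=x^{-2},\qquad x^2+x=m.
\]
It consists of two nondegenerate points $Q_1,Q_2$, which Frobenius exchanges. Let $x_i$ be their first coordinates and $\lambda_i=f(Q_i)$.

The nearby cycles $R\Psi\cL$ vanish on $\mathbb G_m$. Indeed, $\cL$ is a nontrivial summand of $[p^k]_*\Qlb$, and $[p^k]$ is a finite map of smooth schemes that is radicial on the special fibre. By smooth base change, $R\Psi\cL_{\alpha+\beta}$ vanishes on the special fibre of $U$ away from $Q_1,Q_2$. Extend $\cL_{\alpha+\beta}$ by zero to $X$. The $Q_i$ are isolated in the support of its nearby cycles, so the two stalks are direct summands of the cohomology.

By the Morse lemma, $f=\lambda_i(1+uv)$ in \'etale coordinates at $Q_i$. As a representation of inertia, the stalk at $Q_i$ is therefore $\cL_{\lambda_i}\otimes\Phi$, where $\Phi$ is the stalk for the function $1+uv$ at the origin.

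To find $\Phi$, use the conic bundle $uv=(g-1)v_0^2$ in $\mathbb P^2\times\mathbb G_m$, where $g$ is the coordinate on $\mathbb G_m$. It is proper over $\mathbb G_m$, and its only critical point is of this form. Its direct image is built from constant sheaves and one skyscraper sheaf, of rank one and in degree 2. Since $R\Psi\cL=0$, proper base change shows that $\Phi$ has rank one and lies in degree 2.

The two stalks thus fill $W_{\alpha+\beta}$. Frobenius exchanges them. On inertia their ratio is the $p^k$th Kummer character of the $p$-adic unit $\lambda=\lambda_1/\lambda_2$.

We check that $\lambda$ is not a root of unity. Since $x_1x_2=-m$, we may assume that $x_1$ is divisible by a prime of $\Q(\sqrt{1+4m})$, necessarily odd. We have $f=\pm x^{2m}(1-x)^{2-m}(1+x)^{-m}$ at the critical points, and $x_2=-1-x_1$. At this prime, $\lambda_1$ has positive valuation and $\lambda_2$ has negative valuation.

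Suppose the Kummer character has order $p^j$ on inertia. Then $\lambda^{p^j}$ is a $p^k$th power in $\Q_p^{\rm ur}(\zeta_{p^k})$. It is then one in $\Q_p^{\rm ur}$, because $H^1((\Z/p^k)^\times,\mu_{p^k})=0$. So $p^{k-j}$ divides $\log\lambda\ne0$, and $p^j>120$ for large $k$. A character of $p$-power order keeps its order modulo $\ell$. Both assertions therefore hold already on the decomposition group.
\end{proof}

\subsection{}
Let $\alpha_0=(\frac15,\frac15,\frac25)$, over $E=\Q(\zeta)$ with $\zeta=\zeta_5$.

\begin{prop}\label{P:seed}
Modulo $2$, the projective image of $\Wb_{\alpha_0}$ is $A_5$. The image of $\Wb_{\alpha_0}^{\pr}$ is the same, and its kernel contains no complex conjugation.
\end{prop}

\begin{proof}
The sum \eqref{E:T} is symmetric in $x$ and $y$, so modulo 2 only the terms with $x=y$ remain. With $\chi$ the quintic symbol,
\begin{equation}\label{E:S}
T_{\alpha_0}\equiv S:=\sum_{x\ne0,\pm1}\chi\Big(\frac{x(x+1)^2}{x-1}\Big)\pmod2.
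\end{equation}
By purity, $\tr^2/\det=|T_{\alpha_0}|^2/|\F|^2$ on Frobenius. This reduces to $S\overline S\in\Z[\zeta+\zeta^{-1}]/2=\F_4$. An element of $\PGL_2(\overline\F_2)$ has order at most 2 if $\tr^2/\det=0$. It has order 3 if this invariant is $1$, and order 5 if it lies in $\F_4\setminus\F_2$. By Chebotarev, no other orders occur in the image.

Table \ref{Tab} gives $S=-1-\zeta$ at a prime above 11, and $S\equiv\zeta^3$ at a prime above 41. So the orders 5 and 3 both occur, while 15 does not. By Dickson's classification the image is $\PGL_2(\F_4)=A_5$. This group is its own normalizer in $\PGL_2(\overline\F_2)$, and its centralizer is trivial.

Next consider, on $Y=\A^1\setminus\{0,1\}$, the mod 2 local system of rank two with fibres
\[
H^1_c\Big(\A^1\setminus\{0,1,v\},\ \cL_{1/5}\big(x(x-v)^2/(x-1)\big)\Big),\qquad v\in Y.
\]
Its fibre at $v=-1$ has the traces \eqref{E:S}, so it is $\Wb_{\alpha_0}$. By Poincar\'e duality, the conjugate of this local system over $F=\Q(\sqrt5)$ is a twist of its dual. The two are therefore projectively isomorphic. Since the centralizer is trivial, the projective monodromy extends uniquely to $\pi_1(Y_F,-1)$. Its restriction to $G_F$ is $\Wb^{\pr}_{\alpha_0}$.

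Let $\gamma$ be the loop from $-1$ that runs along the real axis and around $0$. Its projective monodromy has order 5, because the exponents of this Euler integral at $v=0$ differ by $\frac15+\frac25$ modulo $\Z$. A complex conjugation carries $\gamma$ to $\gamma^{-1}$, so its image is not trivial.
\end{proof}

\section{A lifting theorem}\label{S:lift}

\begin{theorem}\label{T:lift}
Let $W$ be a system over a CM field $E$, with reduction $\Wb$ modulo $\ell$. Then $W$ is automorphic in each of the following cases.

(a) $\ell$ is odd, $\Wb\cong\Wb'$ for an automorphic system $W'$, and $\Wb|_{G_{E(\zeta_\ell)}}$ is irreducible, with projective image of order greater than $120$ if $\ell\le5$.

(b) $\ell=2$, the image of $\Wb^{\pr}$ is $A_5$, and its kernel contains no complex conjugation.
\end{theorem}

In \S\S\ref{SS:par}--\ref{SS:mass}, $F$ is totally real of even degree, and 2-dimensional representations of $G_F$ have determinant $\e^{-1}$. The coefficient ring $\O\subset\Qlb$ has uniformizer $\varpi$ and is enlarged when needed.

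\subsection{}\label{SS:par}
We first fix the meaning of modularity for weights of mixed parity; compare \cite{Pat}. Let $m_\kappa\ge0$ be integers indexed by the embeddings $\kappa$ of $F$. Put $\xi(x)=\prod\kappa(x)^{m_\kappa/2}$ for totally positive $x\in F^\times$. Put $\xi(x)=\exp(\frac12\sum m_\kappa\log\kappa(x_\ell))$ on a small open subgroup of the finite ideles. On the intersection the two rules differ by a sign. By Chevalley's theorem on units, this sign is trivial once the subgroup is small enough. So $\xi$ extends to a continuous character of the finite ideles.

We call $\rho$ \emph{modular of weight $m$} if, at almost all $v$, it corresponds to $\pi_v\otimes\xi_v|\cdot|^{-1/2}$. Here $\pi$ is cuspidal on $\GL_2(\A_F)$, and $\pi_\kappa$ is the discrete series of weight $m_\kappa+2$ with central character $\mathrm{sgn}^{m_\kappa}$.

Let $D/F$ be a definite quaternion algebra, $K$ a level, and $\sigma$ a finite $\O$-module on which $K$ acts, with scalars acting trivially. Let $S(K,\sigma)$ be the module of functions
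\[
f:D^\times\backslash D_f^\times/\A_{F,f}^\times\to\sigma,\qquad f(gk)=k^{-1}f(g).
\]
Suppose that, near the identity, $\sigma[1/\ell]$ is a multiple of $\bigotimes\Sym^{m_\kappa}\otimes(\xi^{-1}\circ\det)$. Let $g_\ell$ act through $\bigotimes\Sym^{m_\kappa}$. Then $g\mapsto\xi(\det g)^{-1}g_\ell f(g)$ is a classical automorphic form. So $S(K,\sigma)[1/\ell]$ is described by the $\pi\otimes\xi$, through Jacquet--Langlands and multiplicity one. Each $\sigma/\varpi^i$ is trivial on an open subgroup, so the Hecke eigenvalues are limits of those in weight two. Galois representations are attached to them by the usual pseudo-representation argument.

\begin{lemma}\label{L:cm}
Let $E/F$ be a quadratic CM extension with $\rho|_{G_E}$ irreducible. Then $\rho$ is modular if and only if some twist of $\rho|_{G_E}$ is attached to a regular algebraic cuspidal representation.
\end{lemma}

\begin{proof}
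Extend each $\kappa$ to $E$, and take a Hecke character $\varphi$ of $E$ of infinity type $\prod(z_\kappa/|z_\kappa|)^{m_\kappa}$. On finite ideles put
\[
\tilde\varphi(x)=\varphi(x)\,\xi(N_{E/F}x)^{-1}\prod\kappa(x_\ell)^{m_\kappa}.
\]
This is trivial on $E^\times$, so it is a Galois character. If $\rho$ comes from $\pi$, then $\rho|_{G_E}\otimes\tilde\varphi$ is attached to $\pi_E\otimes\varphi$, which is regular algebraic and polarizable.

Conversely, let the $m_\kappa+1$ be the differences of the Hodge--Tate weights of the given twist. The twisting character differs from $\tilde\varphi$ by a Hodge--Tate character. Hence $\rho|_{G_E}\otimes\tilde\varphi$ is attached to some $\Pi$. Now $\Pi\otimes\varphi^{-1}$ is Galois invariant, so it descends to some $\pi$. Its central character is the required one up to the quadratic character $\delta_{E/F}$, and the signs at infinity exclude that factor. The representation attached to $\pi\otimes\xi$ agrees with $\rho$ on $G_E$, so it is $\rho$ or $\rho\otimes\delta_{E/F}$.
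\end{proof}

It follows that solvable base change and descent hold for modular $\rho$, as long as $\rho$ stays irreducible \cite[Lemma 2.2.2]{BLGGT}. Choosing $E$ split at a given finite place, we also get local-global compatibility there, up to the twist above \cite[Theorem 2.1.1]{BLGGT}, \cite{Car}.

\subsection{}
A \emph{setting} consists of $F$, a residual representation $\rb$, and a set $\Sigma$ of finite places prime to $\ell$, of even size. We require $\rb$ to be unramified outside $\ell$, and trivial at $\Sigma$ and above $\ell$. We also require its image to be as in Theorem \ref{T:lift}, with $F(\zeta_\ell)$ in place of $E(\zeta_\ell)$.

Extensions of $F$ are always totally real. They are chosen linearly disjoint from the field cut out by $\rb$, $\zeta_\ell$ and $E$, except that in case (b) any solvable extension is harmless. Solvable extensions of this kind exist with prescribed completions at finitely many places. A further quadratic extension, split at $\Sigma$ and $\ell$, keeps $|\Sigma|$ even.

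Let $D$ be ramified exactly at $\Sigma$ and infinity. Choose a place $v_0$ of large residue characteristic, split in $F(\zeta_\ell)$, at which $\rb(\mathrm{Frob})$ has distinct eigenvalues. Every lift at $v_0$ is a sum of two tame characters. Let $K$ be maximal away from $v_0$, and upper unipotent modulo $v_0$. Then $\sigma\mapsto S(K,\sigma)$ is exact. Put $S=\Sigma\cup\{v_0\}\cup\{v\mid\ell\infty\}$.

For $v\in S$ we define a reduced $\O$-flat quotient $R_v$ of the fixed determinant lifting ring. At $v_0$ and at infinity we allow all lifts. At $v\in\Sigma$ we take the closure of the lifts with nontrivial unipotent inertia. At $v\mid\ell$ we choose a \emph{type}, which provides a ring $R_v$ \cite{Ki4} and a lattice $\sigma_v$ in a representation of $\PGL_2(\O_{F_v})$. There are two kinds.
\begin{itemize}
\item A \emph{semistable type} is given by integers $m_\kappa\ge0$ and a character $\eta$ with $\eta^2=\prod\kappa^{-m_\kappa}$ on $\O_{F_v}^\times$. The ring classifies the lifts whose twist by $\eta$ is semistable with weights $\{0,m_\kappa+1\}$. The representation is $\bigotimes\Sym^{m_\kappa}\otimes\mathrm{St}\otimes(\eta\circ\det)$.
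\item A \emph{BT type} is an inertial type $\tau$ of determinant one. The ring classifies the potentially crystalline lifts of type $\tau$ and weights $\{0,1\}$. The representation is Henniart's $\sigma(\tau)$ \cite{He}, taken to be a character when $\tau$ is scalar.
\end{itemize}
The $R_v$ have pure dimension $4+[F_v:\Q_\ell]$ above $\ell$, dimension $3$ at infinity, and dimension $4$ elsewhere. Put $\sigma=\bigotimes\sigma_v$, and let $\mathfrak m$ be the maximal ideal of $\rb$. The eigensystems in $S(K,\sigma)_{\mathfrak m}$ are the modular lifts that are unramified outside $S$ and lie on every $R_v$. Each occurs twice, because of $v_0$.

A \emph{component} is a tuple $\cC=(\cC_v)_{v\in S}$ of geometrically irreducible components of the $R_v$. It is \emph{modular} if such a modular lift lies on it. Let $R_\cC$ be the global deformation ring with these local conditions. We write $e(\cC_v)$ and $e(R_v)$ for the Hilbert--Samuel multiplicities of the special fibres, so that $e(R_v)=\sum e(\cC_v)$.

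\begin{prop}\label{P:patch}
Fix a setting.

1. If $\cC$ is modular, then $R_\cC$ is finite over $\O$ and all its $\Qlb$-points are modular.

2. There is an additive function $e$ on mod $\varpi$ representations of $\prod_{v\mid\ell}\PGL_2(\O_{F_v})$ such that, for each choice of types,
\[
e(\sigma/\varpi)=\sum_{\cC\ \mathrm{modular}}\ \prod_{v\in S}e(\cC_v).
\]
\end{prop}

\begin{proof}
We use Taylor--Wiles--Kisin patching. For odd $\ell$ see \cite[\S2.2]{Ki3} and \cite[\S5]{GK}. For $\ell=2$ see \cite{Ki2}, \cite[\S9]{KW} and \cite[\S3]{Pa}. The choice of auxiliary primes depends only on $\rb$ and $S$. The coefficients enter only through the exactness of $S(K,-)$ and local-global compatibility. So the ramification of $F$ and the parity of $m$ play no role.

Let $R^{\rm loc}$ be the completed tensor product of the lifting rings at $S$. Let $R$ be the ring of odd deformations unramified outside $S$. The construction gives the following.
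\begin{itemize}
\item[(i)] A power series ring $S_\infty$ over $\O$ with augmentation ideal $\mathfrak a$, and an algebra $R_\infty$ over both $S_\infty$ and $R^{\rm loc}$, with $R_\infty/\mathfrak a=R$.
\item[(ii)] An exact functor $M$ to $R_\infty$-modules finite over $S_\infty$, with $M(\sigma)/\mathfrak a=S(K,\sigma)_{\mathfrak m}$. If $\sigma$ comes from types, then $M(\sigma)$ is free over $S_\infty$, and $R^{\rm loc}$ acts through $\widehat\bigotimes R_v$.
\item[(iii)] A split formal torus $\cT$ of dimension $t_0$, with $t_0=0$ for odd $\ell$. The group $\cT[2]$ acts on $R_\infty$ over $R^{\rm loc}$ by twisting, and $\cT[2](\O)$ acts compatibly on $M(\sigma)$.
\item[(iv)] A closed immersion of $(\mathrm{Spf}\,R_\infty\times\cT)/\cT[2]$ into $\mathrm{Spf}\,\mathcal B$. Here $\mathcal B=R^{\rm loc}[[x_1,\dots,x_g]]$ and $1+3|S|+g=\dim S_\infty+t_0$.
\end{itemize}

Put $M'(\sigma)=M(\sigma)\widehat\otimes\O(\cT)$, a finite $\mathcal B$-module. Let $\sigma$ come from types. Then $M'(\sigma)$ is a module over $(\widehat\bigotimes R_v)[[x_1,\dots,x_g]]$, which has pure dimension $1+3|S|+g$. By (ii) and (iv) it is maximal Cohen--Macaulay. Its support is therefore a union of components $\cC$.

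Let $\cC$ be in the support. By (iii), its whole inverse image in the spectrum of $R_\infty\widehat\otimes\O(\cT)$ is in the support. This inverse image is thus finite over $S_\infty\widehat\otimes\O(\cT)$, and the map is surjective by dimension. The fibre over $\mathfrak a$ and $1\in\cT$ is $\mathrm{Spec}\,R_\cC$. Hence $R_\cC$ is finite over $\O$, it has a $\Qlb$-point, and all such points are modular.

Conversely, a modular lift lies in the support. Its local components are generic, so it is a regular point of each $R_v[1/\ell]$ \cite{Al}, \cite[Lemma 1.3.2]{BLGGT}. It lies on just one $\cC$, which must be in the support. This proves 1.

At such a point $M'(\sigma)$ is free. Its rank is $2\cdot2^{t_0}$, since the point has $2^{t_0}$ preimages, which $\cT[2](\O)$ permutes. Let $e$ be $2^{-t_0-1}$ times the Hilbert--Samuel multiplicity of $M'(-)$ in dimension $3|S|+g$. This is additive, and 2 follows.
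\end{proof}

\subsection{}
We now move between components. The first step is the congruence of \cite[\S7]{Sz}. What matters here is that it preserves components at the places it does not touch.

\begin{lemma}\label{L:sc}
Let $\cC$ be modular, and let $Z$ be a set of places above $\ell$. There is a modular component $\cC'$ with $\cC'_v=\cC_v$ for $v\in Z$, and with supercuspidal BT types at the other places above $\ell$.
\end{lemma}

\begin{proof}
Let $\rho$ be a modular lift on $\cC$. For $v\in Z$ choose $y_v\in R_v$ that vanishes on every component except $\cC_v$, and does not vanish at $\rho$. Choose $i$ with $\prod y_v(\rho)\not\equiv0\bmod\ell^i$.

Let $v\mid\ell$ lie outside $Z$. Put $\gamma=\left(\begin{smallmatrix}0&1\\ \varpi_v&0\end{smallmatrix}\right)$, which generates the radical $\mathfrak P$ of the Iwahori order. Let $\psi$ be an additive character of $F_v$ of level one. On $J_v=1+\mathfrak P^j$ consider the character
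\[
\lambda_v(1+x)=\psi(\tr(\gamma^{1-2j}x)).
\]
It is trivial on scalars. Each nontrivial power of it restricts to a ramified simple stratum, so it occurs only in supercuspidal representations \cite[\S\S13--14]{BH}. Take $j$ so large that $J_v$ acts trivially on $\sigma_v/\ell^i$ and $\lambda_v$ has order $\ell^{i'}\ge\ell^i$.

Let $\Lambda_v=\O[X]/(1+X+\dots+X^{\ell^{i'}-1})$. Let $J_v$ act on it through $\lambda_v$, with a generator of the image acting as $X$. Then $\Lambda_v[1/\ell]$ is the sum of the nontrivial powers of $\lambda_v$. Moreover $\Lambda_v$ surjects onto the trivial module $\O/\ell^i$.

Let $\mathbb T$ be the Hecke algebra at $\mathfrak m$, with level $J_v$ and coefficients $\Lambda_v$ at these places, and with the original data elsewhere. It is reduced and $\O$-flat. By exactness, a primitive eigenform for $\rho$ gives a map $\mathbb T\to\O/\ell^i$ that sends the Galois representation to $\rho\bmod\ell^i$. Hence $\prod y_v\ne0$ in $\mathbb T$. It is then nonzero at some $\Qlb$-point of $\mathbb T$. That point lies on $\cC_v$ for every $v\in Z$.
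\end{proof}

Each component of a BT type is either potentially ordinary at all its points or at none. For trivial $\rb|_{G_{F_v}}$ and trivial $\tau$, there is exactly one component of each kind. This is due to Kisin \cite{Ki1} and Gee \cite{Ge} for odd $\ell$, and to Kisin \cite[\S2]{Ki2} for $\ell=2$. We combine it with the finiteness argument of Khare and Wintenberger.

\begin{lemma}\label{L:sat}
Let $\cC$ be a component and $Z$ a set of places above $\ell$. Assume that $\cC_v$ is of BT type and non-ordinary for all $v\mid\ell$ outside $Z$. Assume also that, over some solvable extension, there is a modular component that contains the restriction of $\cC_v$ at each place above each $v\in Z$. Then $\cC$ is modular.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:sc} over that extension to get $\cC'$. Extend further, so that the BT types of $\cC$ and $\cC'$ outside $Z$ become trivial. Also kill the ramification at the auxiliary places, and the unramified quadratic twists at $\Sigma$. By the uniqueness just quoted, $\cC$ and $\cC'$ now restrict into a single component $\cC''$. It is modular by base change.

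The ring $R_\cC$ is finite over $R_{\cC''}$, because $\rb$ stays irreducible (as in \cite[Lemma 1.2.3]{BLGGT}). So it is finite over $\O$ by Proposition \ref{P:patch}. It has dimension at least one \cite[Proposition 4.5]{KW}, and hence has a $\Qlb$-point. That point is modular over the extension by Proposition \ref{P:patch}, and over $F$ by descent.
\end{proof}

\subsection{}\label{SS:mass}
From now on, in case (a), we assume that $\rb$ is the reduction of a modular representation.

\begin{lemma}\label{L:bt}
If all the types are BT types, then every component is modular.
\end{lemma}

\begin{proof}
We first find an ordinary Hilbert eigenform lifting $\rb$. In case (a), reducing the coefficients modulo $\varpi$ shows that $\rb$ arises in weight two. By \cite[Theorem A]{BLGG}, a modular $\rb$ that is reducible above $\ell$ and satisfies our hypothesis on the image has an ordinary modular lift.

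In case (b), lift $A_5$ to $\PGL_2(\overline\Z_2)$. Tate's lifting theorem then gives an Artin representation lifting $\rb$. It is totally odd by hypothesis, so it comes from a Hilbert form of weight one \cite{PS}. After a solvable extension this form has odd level, and so is ordinary at 2. It lies in an ordinary family \cite{Wi}.

In either case, specialize the ordinary family in weight two, with nebentypus ramified at every place above $\ell$. After a twist and a solvable extension, we get a modular lift of determinant $\e^{-1}$ that is crystalline and ordinary above $\ell$.

After another solvable extension, level lowering and raising make it Steinberg exactly above $\Sigma$ and unramified elsewhere \cite[\S\S3.1, 3.5]{Ki1}, \cite[\S\S7--8]{KW}. These are congruences modulo $\varpi$ that commute with the Hecke operators above $\ell$, so the lift stays ordinary.

Now let $Z$ be the set of places where $\cC_v$ is potentially ordinary. Once the types are trivialized, these $\cC_v$ restrict into the unique ordinary component. So Lemma \ref{L:sat} applies.
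\end{proof}

Wild types are needed in the next lemma to reach the Steinberg weights, as in \cite{Di2}.

\begin{lemma}\label{L:span}
The reductions of the BT types span the rational Grothendieck group of mod $\varpi$ representations of $\PGL_2(\O_{F_v})$.
\end{lemma}

\begin{proof}
We use Brauer characters. The $\ell$-regular classes of $\PGL_2(k_v)$ are the identity and the nontrivial elements of the two tori, up to inversion.

Let $\tau=\nu\oplus\nu^{-1}$, where $\nu^2$ has conductor exponent $i\ge2$. The character of $\sigma(\tau)$ is $|k_v|^{i-1}(|k_v|+1)$ at the identity. Elsewhere it is $\nu+\nu^{-1}$ on the split torus and $0$ on the nonsplit torus. Varying $i$ and the tame part of $\nu$ gives all class functions supported on the split torus, including the identity.

Let $\nu$ be a character of the nonsplit torus. If $\nu^2\ne1$, a tame cuspidal type has character $-\nu-\nu^{-1}$ on its nontrivial elements. If $\nu^2=1$, a scalar type has character $\nu$ there.
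\end{proof}

For each type at $v$, fix an expression $[\sigma_v/\varpi]=\sum n_i[\sigma_{v,i}/\varpi]$ in BT types, with $n_i\in\Q$. Use the trivial expression for a BT type. Put $\mu_v=\sum n_i\,e(R_{v,i})$. This number is defined by local data alone. Proposition \ref{P:patch}(2) and Lemma \ref{L:bt} give, by linearity,
\begin{equation}\label{E:mass}
\sum_{\cC\ \mathrm{modular}}\ \prod_{v\in S}e(\cC_v)=\prod_{v\mid\ell}\mu_v\prod_{v\in S,\ v\nmid\ell}e(R_v).
\end{equation}

\subsection{}
\begin{proof}[Proof of Theorem \ref{T:lift}]
Let $F=E^+$. The obstruction to lifting $W^{\pr}$ with determinant $\e^{-1}$ lies in $\mathrm{Br}(F)[2]$. It is trivial at infinity, since $W^{\pr}$ is odd. So over a solvable extension there is such a lift $\rho$, and $\rho|_{G_E}$ is a twist of $W$. In case (a) we lift $W'^{\pr}$ too. That lift is modular by Lemma \ref{L:cm}, and a quadratic twist of it reduces to $\rb$.

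After a further solvable extension we are in a setting. We may assume that the places above $\ell$ split in $E$ and that $\rho$ has semistable types there. We may also assume that $\rho$ has nontrivial unipotent inertia at $\Sigma$ and is unramified at the other places prime to $\ell$. It suffices to show that $\rho$ is modular.

Fix the types of $\rho$. For $v\mid\ell$, let $\cS_v$ consist of the $\cC_v$ with $\cC$ modular, together with a component of $R_v$ through $\rho$. We claim that
\begin{equation}\label{E:ineq}
\sum_{C\in\cS_v}e(C)\le\mu_v.
\end{equation}

Choose a modular lift on each modular component, and add $\rho$ to this finite list. Over $E$, each of these has a twist in an irreducible, regular, totally odd, polarizable compatible system. Finitely many such systems become automorphic together over a CM extension that is Galois over $F$ and avoids any given field \cite[Theorem 5.4.1]{BLGGT}. So the whole list becomes modular over a Galois extension $F'/F$.

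Decomposition groups are solvable. The list is therefore modular over the fixed field $F''$ of a decomposition group at $v$. This field has a place $v''$ with $F''_{v''}=F_v$.

Work in a setting over $F''$. At $v''$ take the type of $v$. At the other places above $\ell$ take supercuspidal BT types with nonzero rings; these exist by Lemma \ref{L:sc}, and all their components are non-ordinary. Each $C\in\cS_v$ contains a member of the list. So Lemma \ref{L:sat}, with $Z=\{v''\}$, shows that \emph{every} component with $\cC_{v''}\in\cS_v$ is modular. Insert this in \eqref{E:mass} over $F''$, and cancel the positive factors at the places other than $v''$. What remains is \eqref{E:ineq}.

Return to $F$. Let $\Omega$ be the set of components with $\cC_v\in\cS_v$ for all $v\mid\ell$. It contains all the modular ones. By \eqref{E:ineq} and \eqref{E:mass},
\[
\sum_{\cC\in\Omega}\ \prod_{v\in S}e(\cC_v)\le\sum_{\cC\ \mathrm{modular}}\ \prod_{v\in S}e(\cC_v).
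\]
All terms are positive, so every member of $\Omega$ is modular. One of them contains $\rho$, which is then modular by Proposition \ref{P:patch}(1).
\end{proof}

\section{Modularity}\label{S:mod}

\subsection{}
\begin{proof}[Proof of Theorem \ref{T:hyp}]
By \S\ref{SS:system} we may assume that $W_\alpha$ is strongly irreducible. By solvable descent we may then enlarge $N$, so let $5\mid N$.

Let $\alpha'$ be the sum of $\alpha_0$ and the 2-primary part of $\alpha$. It is admissible, because its 5-primary part is. Also $\alpha-\alpha'$ has odd order. Modulo 2 we have $\Wb_{\alpha'}\cong\Wb_{\alpha_0}$. By Proposition \ref{P:seed} and Theorem \ref{T:lift}(b), the system $W_{\alpha'}$ is automorphic. Its residual image $A_5$ shows that it is strongly irreducible.

Choose an odd $m\ge3$ such that $1+4m$ is a prime not dividing $N$. The primes $p$ allowed in Proposition \ref{P:aux} then have positive density. For a density one set of $p$, the reductions of $W_\alpha$ and $W_{\alpha'}$ modulo $p$ are irreducible over $\Q(\zeta_{Np})$ \cite[Proposition 5.3.2]{BLGGT}. Take $p\ge7$ in both sets, and take $\beta$ as in Proposition \ref{P:aux}. The two reductions stay irreducible over $E=\Q(\zeta_{Np^k})$, which is cyclic of odd degree over $\Q(\zeta_{Np})$. Over $E$, follow the chain
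\[
\alpha'\ \longrightarrow\ \alpha'+\beta\ \longrightarrow\ \cdots\ \longrightarrow\ \alpha+\beta\ \longrightarrow\ \alpha .
\]
The first and last steps are congruences modulo $p$. Each middle step adds the $\ell$-primary part of $\alpha-\alpha'$, for one odd $\ell\mid N$, and is a congruence modulo $\ell$. For these steps $\zeta_\ell\in E$, and Proposition \ref{P:aux} gives the hypothesis on the image. So Theorem \ref{T:lift}(a) carries automorphy along every step.
\end{proof}

\subsection{}
\begin{proof}[Proof of Theorem \ref{T:tower}]
The representation $\sigma_d$ is automorphic. If it is strongly irreducible, this follows from Proposition \ref{P:link}, Theorem \ref{T:hyp} and cyclic descent. Otherwise it follows as in \S\ref{SS:system}. For $d=2$ we get a classical newform of weight 3.

Let $d\ge3$, $E=\Q(\zeta_d)$ and $F=E^+$. Then $\det\sigma_d=\omega\e^{-2}$ with $\omega$ of finite order. Poincar\'e duality gives $\sigma_d^\iota\cong\sigma_d\otimes\omega^{-1}$, so $\omega\omega^\iota=1$. The transfer of $\omega$ to $G_F$ is trivial on $G_E$ and on $\iota$, hence trivial. By Tate's theorem $H^2(G_F,\Q/\Z)=0$, we can write $\omega=\psi_d/\psi_d^\iota$ with $\psi_d$ of finite order.

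Now $\sigma_d\otimes\psi_d^{-1}$ is $\iota$-invariant, so its automorphic representation is a base change from $F$. Its archimedean parameters are $(z/\bar z)^{\pm1}$, up to a power of the norm. The descent is therefore a Hilbert newform $f_d$ of parallel weight 3. The theorem follows from \eqref{E:dec} and automorphic induction \cite{AC}.
\end{proof}

Let $\omega_d$ be the nebentypus of $f_d$, for $d\ge3$. Comparing determinants shows that $\omega_d\,\psi_d|_{\A_F^\times}$ is trivial on norms from $E$. It is odd at infinity, since the weight is odd. Hence
\begin{equation}\label{E:sign}
\omega_d\,\psi_d|_{\A_F^\times}=\delta_{E/F}.
\end{equation}

\subsection{}\label{SS:other}
Theorem \ref{T:hyp} is not tied to $\G_0$. The inner sum over $y,z$ in $T_{(u,1/2,1/2)}$ counts points on the Legendre family. So the line $(u,\frac12,\frac12)$ gives the weight 3 Scholl representations of the cyclic covers of $X(2)$ branched at its two multiplicative fibres. Next, put $(x,y,z)=(X/Z,Z/Y,Y/X)$. The fibration $(1-x)(1-y)/(1-z)=t$ becomes Beauville's pencil $X(X-Z)(Y-Z)+tYZ(X-Y)=0$ of level 5 \cite{Be}. So the line $(u,u,-u)$ gives its cyclic covers branched at $t=0,\infty$, which are the curves studied in \cite{LLL}.

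\section{Atkin--Swinnerton-Dyer congruences}\label{S:asd}

The three subsections prove the three parts of Theorem \ref{T:asd}.

\subsection{$p\ge5$}
We use the following facts from \cite{Sch}; see also \cite[\S2]{KS}. There is a free $\Z_p$-module $V$ of rank $2n-2$, with a Frobenius $\mathsf F$ and a perfect symmetric pairing, such that $\langle\mathsf Fx,\mathsf Fy\rangle=p^2\langle x,y\rangle$. The $h_j$ span an isotropic direct summand, which $\mathsf F$ maps into $p^2V$. If $\sum A_i\mathsf F^i$ has integral coefficients and kills an integral cuspform $\sum a(m)q^m$, then
\begin{equation}\label{E:sch}
\sum_i p^{2i}A_i\,a(m/p^i)\equiv0\pmod{(pm)^2}.
\end{equation}

Under $\mu_n$ we have $V=\bigoplus V_j$, where $V_j$ has rank 2, contains $h_j$, and is dual to $V_{n-j}$. Frobenius maps $V_j$ to $V_{pj}$. Each of these maps has determinant divisible by $p^2$, and hence of valuation exactly 2, since $\det\mathsf F=\pm p^{2n-2}$.

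Let $d$ be the denominator of $j/n$. Let $P=p^f$ be the least power with $f\ge1$ and $P\equiv\pm1\bmod d$. It is the norm of the primes of $\Q(\zeta_d)^+$ above $p$. Put $\Phi=\mathsf F^f$. Crystalline and $\ell$-adic traces on the eigenspaces agree, by \cite{KM} applied to the elliptic surface.

Suppose $P\equiv1\bmod d$. Then $\Phi$ preserves $V_j$. Its characteristic polynomial there is that of $\sigma_d$ at a prime above $p$. Apply \eqref{E:sch} to $h_j$ with $mP$ in place of $m$, and divide by the constant term of the polynomial. This gives \eqref{E:asd}, and Theorem \ref{T:tower} identifies $A$.

Suppose $P\equiv-1\bmod d$ and $d>2$. Since $\langle h_j,h_{n-j}\rangle=0$, we can identify $V_{n-j}$ with $V_j$ so that $h_{n-j}$ becomes $h_j$ and the pairing becomes an alternating form $\wedge$. The maps $\Phi:V_j\to V_{n-j}$ and $\Phi:V_{n-j}\to V_j$ become endomorphisms $\Phi_+$ and $\Phi_-$. They satisfy $\Phi_-y\wedge\Phi_+x=P^2\,x\wedge y$. Hence
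\[
\Phi_-=\gamma^{-2}\Phi_+,\qquad\text{where }\gamma^2=-\det\Phi_+/P^2\text{ is a unit}.
\]
The planes $\{(x,\pm\gamma x)\}$ are therefore stable under $\Phi$, which acts on them as $\pm\gamma^{-1}\Phi_+$. So $h_j\pm\gamma h_{n-j}$ is killed by $\Phi^2\mp A'\Phi-P^2$, where $A'=\tr(\gamma^{-1}\Phi_+)$. By \eqref{E:sch} these two forms satisfy \eqref{E:asd}, with $B=-1$ and $A=\mp A'$.

The trace of $\Phi^2$ on $V_j$ is $A'^2+2P^2$. This is the trace of $\sigma_d$ at the prime above some $\mathfrak p\mid p$, so $A'$ is an algebraic integer. If $\psi_d$ is unramified there, then \eqref{E:sign} shows that this trace is $\psi_d(\mathfrak p)c_{\mathfrak p}(f_d)^2+2P^2$. Thus $A'$ is a root of unity times $c_{\mathfrak p}(f_d)$. This proves part 1.

\subsection{$p=2$}
Write $U_p\sum a(m)q^m=\sum a(pm)q^m$. Since $t(-q)=1/t(q)$, the series $w$ is odd in $q$. Landen's identities are $\theta(q^2)^2=s\theta^2$ and $1-t(q^2)^2=16w^2$. They give
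\[
h_0=w(1-16w^2)\,\theta(q^2)^6.
\]
Let $g\in\Z_2[[X]]$ have odd part $Xg_1(X^2)$. The even part of $g(4w)h_0$ is $4w\,g_1(16w^2)h_0$. Therefore
\[
U_2\big(g(4w)h_0\big)=\tfrac14(1-t^2)\,t^2\,g_1(1-t^2)\,\theta^6=4st\,g_1(1-t^2)\,h_0 .
\]
Here $s,t\in\Z[[4w]]$, and $1-t^2$ has no constant term. So $\Lambda=\Z_2[[4w]]h_0$ satisfies $U_2\Lambda\subset4\Lambda$. For odd $n$ every $h_j$ lies in $\Lambda$. Hence $a(2^im)\equiv0\bmod4^i$ for all $i$ and $m$, which is part 2.

\subsection{The step $P$}
We compute $U_p$ modulo an odd prime $p\nmid n$ with the Cartier operator, in the spirit of \cite{SB}. We have $h_0\,dq/q=-\theta^2ds/4s$ and $\theta^2={}_2F_1(\frac12,\frac12;1;4s(1-s))$. By Lucas' theorem, $\theta^2\equiv H(s)\theta^{2p}\bmod p$, where
\[
H(s)=\sum_{k=0}^{(p-1)/2}\binom{2k}k^2\Big(\frac{s(1-s)}4\Big)^k=\sum_{i=0}^{p-1}e_is^i.
\]
Write $pj'=j+in$ with $0<j,j'<n$, so that $0\le i<p$. Then
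\[
h_j\frac{dq}q\equiv-\frac14\,(r^{j'}\theta^2)^p\,s^{-i}H(s)\frac{ds}s,\qquad\text{and so}\qquad U_ph_j\equiv e_ih_{j'}\pmod p.
\]
For $p=5$ we have $H\equiv1+s+3s^3+s^4$. With $n=7$ this gives $U_5h_2\equiv h_6$ and $U_5h_6\equiv0$. So $U_5$ is not semisimple modulo 5. A basis as in part 1 with $P=p$ would reduce to a basis of eigenvectors of $U_p$. This proves part 3. Failures of the 3-term congruences for other groups were found by Kibelbek \cite{Kib} and by Kazalicki and Scholl \cite{KS}.

\section{Tables}\label{S:tab}

Table \ref{Tab} evaluates \eqref{E:S} at the primes above 11 and 41 for which $\chi(2)=\zeta$. The entry $n_i$ counts the $x\in\F_p\setminus\{0,\pm1\}$ for which $x(x+1)^2/(x-1)$ is $2^i$ times a fifth power. Thus $S=\sum n_i\zeta^i$.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|}
\hline
$p$ & fifth powers & $(n_0,\dots,n_4)$ & $S\bmod2$ & projective order\\
\hline
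11 & $\pm1$ & $(1,1,2,2,2)$ & $1+\zeta$ & 5\\
\hline
41 & $\pm1,\pm3,\pm9,\pm14$ & $(9,9,5,10,5)$ & $\zeta^3$ & 3\\
\hline
\end{tabular}
\smallskip
\caption{Two Frobenius elements on $\Wb_{\alpha_0}$ modulo 2.}\label{Tab}
\end{table}

\end{document}
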